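\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}

\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\inte}{int}

\begin{document}
\title{Gluing monotone homotopies by way of thin annuli}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the gluing theorem of Chambers and Rotman: two suitably overlapping monotone homotopies on a Riemannian surface can be merged into one, at an arbitrarily small cost in length. We modify only finitely many curves, by removing bigons, and we fill the annuli of small area between them with conformal circles. No analysis of tangencies is needed.

We also show that the hypothesis of the original statement admits some exceptional configurations in which its conclusion can fail. In those configurations we prove the conclusion up to sets of arbitrarily small area.
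\end{abstract}

\section*{Introduction.}

A monotone homotopy shrinks a disc on a Riemannian surface $(M,g)$ without passing over any point twice. Chambers and Rotman \cite[Theorem 0.7]{CR} showed how to merge two such homotopies while keeping their curves short. The purpose of this article is to prove their theorem more simply.

Discs are closed and embedded unless stated otherwise, and curves are unparametrized. We write $|\gamma|$ for the length of $\gamma$, and $E\Supset F$ for $F\subset\inte E$.

\begin{Def}
A \emph{monotone homotopy} $G$ is a smooth homotopy through smoothly embedded curves $\partial G_t$, $t\in[0,1]$, where the discs $G_t$ vary continuously and $G_s\Supset G_t$ whenever $s<t$.
\end{Def}

\begin{Def}
Monotone homotopies $G$ and $H$ are \emph{nested} if $G_1\subset H_0$. They are \emph{strictly nested} if $H_1\subset G_1\subset H_0\subset G_0$.
\end{Def}

Given nested homotopies, let $\alpha$ be any shortest closed curve in $A=H_0\setminus\inte G_1$ that is homotopic in $A$ to $\partial H_0$. As we recall in Section \ref{sec:proof}, $\alpha$ is simple, and it bounds a disc $D$ with $G_1\subset D\subset H_0$.

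\begin{Thm}\label{thm:gluing}
Let $G$ and $H$ be nested monotone homotopies through curves of length at most $L$, and let $\epsilon>0$. There is a monotone homotopy $K$ through curves of length at most $L+\epsilon$ with the following properties.
\begin{enumerate}
\item The sets $G_0\setminus K_0$ and $K_1\setminus H_1$ have area less than $\epsilon$.
\item If $G_0\cup D$ is a disc, then $G_0\subset K_0$. If $H_1\cap D$ is a disc, then $K_1\subset H_1$.
\item If $G$ and $H$ are strictly nested, then $K_0=G_0$ and $K_1=H_1$.
\end{enumerate}
\end{Thm}

Property 3 is the second half of \cite[Theorem 0.7]{CR}. The first half asserts the two inclusions of Property 2, assuming that $\alpha$ has the following property with both $\partial G_0$ and $\partial H_1$.

\begin{Def}
Two simple closed curves have the \emph{simple intersection property} if the same pairs of their common points are consecutive along both curves.
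\end{Def}

To compare the hypotheses, let $E$ be $G_0$ or $H_1$. Suppose that $\partial E$ has this property with $\alpha$ and, as in the proof in \cite{CR}, is transverse to $\alpha$. If there are $2k>0$ crossings, then the $k$ arcs of $\partial E$ in $D$ join neighbouring points of $\alpha$. They cut $D$ into $k$ bigons and a central piece, and $E\cap D$ is either the central piece or the union of the bigons. This leaves two alternatives.

\smallskip
\noindent{\bf Regular configurations.} The set $E\cap D$ is a disc. Then so is $E\cup D$: either one disc contains the other, or $E\cup D$ is $D$ with $k$ discs attached along disjoint arcs. Property 2 applies.

\smallskip
\noindent{\bf Exceptional configurations.} Either $G_0\cap D$ or $H_1\cap D$ consists of several bigons, or $H_1\cap D$ is empty, or $G_0\cup D$ is a sphere.

\smallskip
We do not prove the exact inclusions in the exceptional configurations, because there they can be false.

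\begin{Prop}\label{prop:examples}
In each of the four exceptional configurations there is an example that satisfies the hypotheses of \cite[Theorem 0.7]{CR} and in which, for small $\epsilon$, no monotone homotopy $K$ through curves of length at most $L+\epsilon$ has both $G_0\subset K_0$ and $K_1\subset H_1$.
\end{Prop}

Thus Theorem \ref{thm:gluing} gives the full conclusion of \cite{CR} in the strictly nested case and in all regular configurations. Property 1, which needs no hypothesis on $\alpha$, takes its place in the others.

\subsection{Earlier work}

The idea of taking shortcuts along $\alpha$ is due to Chambers and Rotman. They apply it to all curves of $G$ and $H$ at once. The resulting family jumps at tangencies with $\alpha$, and its curves are neither simple nor disjoint. One must therefore make the tangencies generic, classify them, bridge the jumps, and perturb the whole family into a monotone one. The later account by E.~Chambers, G.~Chambers, de Mesmay, Ophelders and Rotman \cite[Section 2]{CCMOR} follows the same plan, and \cite[Section 4]{CMO} gives a combinatorial version. Chambers and Liokumovich \cite{CL} treat cycles, which are allowed to disconnect, by taking unions with an almost minimizing set. We use their length comparison in Lemma \ref{lem:ends}.

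Our proof never modifies a continuous family. It rests on the observation that an annulus of small \emph{area}, whatever its shape, is foliated by closed curves hardly longer than its longer boundary curve. So it is enough to take shortcuts on finitely many curves transverse to $\alpha$.

The ingredients are classical. Removal of innermost bigons is a standard device \cite[Section 1.2]{FM}. The convexity used in Lemma \ref{lem:fill} goes back to Hardy \cite{H}; see Adamowicz and Veronelli \cite{AV} for nonpositively curved annuli. Discretizing and then interpolating is familiar from Almgren--Pitts theory. Related interpolations appear in \cite{CCMOR}, for curves at small homotopic Fr\'echet distance, and in \cite[Lemma 3.2]{B}, for discs of small area and curves that may split.

\section{Proof of Theorem \ref{thm:gluing}}\label{sec:proof}

The construction takes place in an arbitrarily small neighbourhood of $G_0\cup H_0$. After embedding such a neighbourhood isometrically in a closed surface, we may assume that $M$ is closed and connected. (For discs that touch a boundary of $M$, see Remark \ref{rem:boundary}.)

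We need two standard facts about $\alpha$. First, loops in $A$ are classified by their winding number around $G_1$. A shortest loop of nonzero winding number is simple, since otherwise it would split into two shorter loops, one of them with nonzero winding number. It therefore winds once. Hence $\alpha$ is such a loop, and
\begin{equation}\label{eq:min}
|\alpha|\le|\partial E|\quad\text{for every disc $E$ with } G_1\subset E\subset H_0 .
\end{equation}
In particular, $|\alpha|\le L$. Second, $\alpha$ is a $C^1$ embedded curve. Indeed, $A$ has positive reach, even if $\partial G_1$ touches $\partial H_0$: each point close to $A$ has a unique nearest point in $A$. Locally shortest unit speed curves in a compact set of positive reach are $C^{1,1}$ \cite{Ly} (see \cite{ABB} for manifolds with boundary).

Put
$$X=G_0\cup D,\qquad Y=H_1\cap D .$$

\begin{Def}
An \emph{$(\ell,\delta)$-chain} is a sequence of smooth discs $E_1\Supset\dots\Supset E_n$, $n\ge2$, such that $|\partial E_i|<\ell$ and $\area(E_i\setminus E_{i+1})<\delta$ for all $i$.
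\end{Def}

The first lemma turns a chain into a homotopy, the second produces a chain, and the third supplies its end discs.

\begin{Lem}\label{lem:fill}
For every $\theta>0$ there is a $\delta>0$ such that the first and last discs of any $(\ell,\delta)$-chain in $M$ are joined by a monotone homotopy through curves of length less than $(1+\theta)\ell$.
\end{Lem}

\begin{Lem}\label{lem:chain}
Let $\ell>L$ and $\delta>0$, and let $N$ be a neighbourhood of $\alpha$. There is an $(\ell,\delta)$-chain such that $E_1\subset X\cup N$ and $E_n\supset Y\setminus N$, and such that $X\setminus E_1$ and $E_n\setminus Y$ have area less than $\delta$.
\end{Lem}

\begin{Lem}\label{lem:ends}
Let $\ell>L$ and $\delta>0$. If $X$ is a disc, there is a smooth disc $U\Supset X$ with $|\partial U|<\ell$ and $\area(U\setminus X)<\delta$. If $Y$ is a disc, there is a smooth disc $V\Subset Y$ with $|\partial V|<\ell$ and $\area(Y\setminus V)<\delta$.
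\end{Lem}

We deduce the theorem first, and then prove the lemmas.

\begin{proof}[Proof of Theorem \ref{thm:gluing}]
Choose $\ell>L$ and $\theta>0$ with $(1+\theta)^2\ell\le L+\epsilon$, and take $\delta<\epsilon$ as in Lemma \ref{lem:fill}. Apply Lemma \ref{lem:ends} with $\delta/2$ to obtain $U$ if $X$ is a disc, and $V$ if $Y$ is a disc. Apply Lemma \ref{lem:chain} with $\delta/2$, and with $N$ so small that its closure lies in $\inte U$ and misses $V$. Then
$$U\Supset E_1\Supset\dots\Supset E_n\Supset V$$
is an $(\ell,\delta)$-chain, where $U$ or $V$ is omitted if it is not defined. Lemma \ref{lem:fill} turns it into a monotone homotopy $K$ with Properties 1 and 2.

If $G$ and $H$ are strictly nested, then $X=G_0$ and $Y=H_1$, and the boundaries of these discs are disjoint. In this case take $\partial U$ and $\partial V$ to be parallel to $\partial G_0$ and $\partial H_1$, at a small distance. There is then a $(1+\theta)$-Lipschitz diffeomorphism of $M$ that carries $U$ to $G_0$ and $V$ to $H_1$. Composing $K$ with it gives Property 3.
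\end{proof}

\subsection{Proof of Lemma \ref{lem:fill}}

It suffices to treat one annulus $Z=E_i\setminus\inte E_{i+1}$. The homotopies so obtained concatenate smoothly once we match their parametrizations and slow them down at the junctions.

We first make $Z$ flat by a small conformal change. Let $f$ equal the Gauss curvature on $Z$, and let it equal a constant on $M\setminus Z$, chosen so that $\int_Mf=0$. Then $\|f\|_{L^2}\le C\sqrt\delta$ for small $\delta$. Solve $\Delta w=f$ with $\int_Mw=0$. By the elliptic estimate $\|w\|_{W^{2,2}}\le C\|f\|_{L^2}$ and the embedding $W^{2,2}\subset C^0$, the function $w$ is continuous and $\sup|w|\le C\sqrt\delta$. All these constants depend only on $M$, so we can fix $\delta$ such that
$$e^{2\sup|w|}\le1+\theta .$$
In the interior of $Z$, the function $w$ is smooth and the metric $e^{2w}g$ has curvature $e^{-2w}(f-\Delta w)=0$.

By the uniformization of annuli, there is a conformal diffeomorphism
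$$F:(\mathbb R/\mathbb Z)\times[0,T]\to Z ,$$
which is smooth up to the boundary by the Kellogg--Warschawski theorem \cite[Theorem 3.6]{P}. Write $F^*(e^{2w}g)=e^{2u}(dx^2+dy^2)$. The function $u$ is continuous, and flatness says that it is harmonic in the interior. The curve $\gamma_y=F(\cdot,y)$ has length $\lambda(y)=\int e^u\,dx$ in the flat metric. Integrating by parts gives
$$\lambda''=\int(u_{yy}+u_y^2)e^u\,dx=\int(-u_{xx}+u_y^2)e^u\,dx=\int(u_x^2+u_y^2)e^u\,dx\ge0 .$$
So $\lambda$ is largest at an endpoint. Returning to the metric $g$, we get
$$|\gamma_y|\le e^{2\sup|w|}\max\{|\gamma_0|,|\gamma_T|\}<(1+\theta)\ell ,$$
and $F$ is the required homotopy. \qed

\subsection{Proof of Lemma \ref{lem:chain}}

\noindent{\bf Step 1.} The areas of $G_t$ and $H_t$ are continuous in $t$. So we can select discs
$$G_0\Supset P_1\Supset\dots\Supset P_m\Supset G_1,\qquad H_0\Supset Q_1\Supset\dots\Supset Q_m\Supset H_1$$
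from the two homotopies such that consecutive discs differ by area less than $\delta$. Replace each $\partial P_i$ and $\partial Q_j$ by a nearby parallel curve that is transverse to $\alpha$ and has length less than $\ell$. This is possible by Sard's theorem for $C^1$ functions of one variable. Since $G_1\subset D\subset H_0$, consecutive terms of
\begin{equation}\label{eq:sets}
X\supset P_1\cup D\supset\dots\supset P_m\cup D\supset D\supset Q_1\cap D\supset\dots\supset Q_m\cap D\supset Y
\end{equation}
also differ by area less than $\delta$. Shrink $N$ so that these differences remain less than $\delta$ when $\area N$ is added to them.

If $\partial P_i\subset D$, then $P_i\cup D$ is $D$ or all of $M$, so it equals $D$ or $X$. If $\partial Q_j$ misses $D$, then $Q_j\cap D$ is $D$ or empty, so it equals $D$ or $Y$. Discard all such $P_i$ and $Q_j$; this only removes repetitions from \eqref{eq:sets}. We will turn the remaining terms between $X$ and $Y$ into a chain, changing them only inside $N$. This will prove the lemma.

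\smallskip
\noindent{\bf Step 2.} We push the curves $\partial P_i$ out of $D$. An arc $c$ of one of these curves that crosses $D$ splits $D$ into two discs. Call the one that misses $G_1$ the \emph{bigon} of $c$. It is bounded by $c$ and an arc $a$ of $\alpha$. Applying \eqref{eq:min} to the other disc gives
$$|a|\le|c| .$$

Among all such arcs of all the $\partial P_i$, choose $c$ whose bigon $B$ has least area. Any other arc entering $B$ would have a smaller bigon, and no curve lies entirely in $D$. Hence the curves meet $B$ only in $c$. Push $c$ across $B$, to an arc that runs along $a$ just outside $D$. This is done by an isotopy supported in a small neighbourhood of $B$, which lies in $D\cup N$ and misses $G_1$ and the other curves. The discs therefore remain strictly nested, still contain $G_1$, and are unchanged outside $D\cup N$. Since $\alpha$ is $C^1$ and $|a|\le|c|$, the new curve can be taken smooth and of length less than $\ell$.

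Each push removes two crossings with $\alpha$, so after finitely many pushes the curves miss $D$. The resulting discs $P_i'$ satisfy $P_i'\Supset D$ and agree with $P_i\cup D$ outside $N$.

\smallskip
\noindent{\bf Step 3.} We push the curves $\partial Q_j$ into $D$ in the same way. An arc $c$ of $\partial Q_j$ that runs outside $D$ between two crossings bounds, together with an arc $a$ of $\alpha$, a unique bigon $B\subset\inte H_0$ whose interior misses $D$. Applying \eqref{eq:min} to the disc $D\cup B$ again gives $|a|\le|c|$. Remove bigons of least area one at a time, by isotopies supported in $\inte H_0$ that fix $D\setminus N$. This gives strictly nested smooth discs $Q_j'\Subset D$, with boundaries of length less than $\ell$, that agree with $Q_j\cap D$ outside $N$.

Finally, replace $D$ by two smooth discs $D^+\Supset D^-$ whose boundaries are $C^1$-close to $\alpha$. The discs $P_i'$, then $D^+$ and $D^-$, and then the $Q_j'$ form the required chain. \qed

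\subsection{Proof of Lemma \ref{lem:ends}}

If $E$ is a disc whose boundary is transverse to $\alpha$, then
\begin{equation}\label{eq:sum}
|\partial(E\cup D)|+|\partial(E\cap D)|=|\partial E|+|\alpha| .
\end{equation}

Suppose that $X$ is a disc. Take an open disc $W\supset X$ with $\area(W\setminus X)<\delta$. Enlarge $G_0$ slightly to a smooth disc $P\subset W$ whose boundary is transverse to $\alpha$ and has length less than $\ell$. The component of $P\cap D$ containing $G_1$ is a disc to which \eqref{eq:min} applies. Hence $|\partial(P\cup D)|<\ell$ by \eqref{eq:sum}. To obtain $U$, fill in the holes of $P\cup D$ within $W$, move the boundary slightly outward, and smooth it.

Suppose that $Y$ is a disc. Take a disc $W'\Subset Y$ with $\area(Y\setminus W')<\delta$. Shrink $H_1$ slightly to a smooth disc $Q\Supset W'$ whose boundary is transverse to $\alpha$ and has length less than $\ell$. Filling in the holes of $Q\cup D$ within $H_0$ gives a disc to which \eqref{eq:min} applies. Hence $|\partial(Q\cap D)|<\ell$ by \eqref{eq:sum}. To obtain $V$, take the component of $Q\cap D$ containing $W'$, move its boundary slightly inward, and smooth it. \qed

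\begin{Rem}\label{rem:boundary}
If $G_0\cup H_0$ touches a boundary of $M$, attach a collar and construct $K$ in the larger surface. In the strictly nested case $K$ stays in $G_0\subset M$. Otherwise, let $\phi_t$ be the flow of a compactly supported vector field that points outward along $\partial G_0$, and along $\partial M$ near $G_0\cup H_0$. Choose $V$ first, and then a small generic $t>0$. In Lemma \ref{lem:ends} take $P=\phi_t(G_0)$ and move the boundary outward only near $\alpha$. Take $N\subset\phi_t(M)$. Then $K$ lies in $\phi_t(M)$, and $\phi_{-t}\circ K$ is the required homotopy in $M$.
\end{Rem}

\section{Proof of Proposition \ref{prop:examples}}

Let $M$ be a sphere containing a Euclidean disc of radius $100$, centred at $0\in\mathbb C$, and let $r>0$ be small. Let $G_0$ be a smooth strictly convex neighbourhood of $[-1,0]$ that lies within distance $r$ of this segment. Let $G$ shrink it through convex discs to a much smaller round disc $G_1$ centred at $0$. In both examples below, $H_0$ is a thin convex disc with $H_0\Supset G_1$. Then $\alpha=\partial G_1$, which misses $\partial G_0$, and we will have $L=2+O(r)$.

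Suppose that $K$ is a monotone homotopy through curves of length less than $5$, with $G_0\subset K_0$ and $K_1\subset H_1$. By the relative isoperimetric inequality, none of its curves bisects the area of a Euclidean disc or round hemisphere of radius $10$. The discs of radius $10$ centred at $\pm20$ miss $K_1$, so by continuity each has a point outside $K_0$. Let $p\in K_1$. Join $-1$ to the left one of these points, and $p$ to the right one, by segments. Both segments meet $\partial K_0$, and so
\begin{equation}\label{eq:long}
|\partial K_0|\ge2(1+\operatorname{Re}p)\quad\text{for every }p\in K_1 .
\end{equation}

\noindent{\bf $H_1\cap D$ is empty.} Let $H_0=-G_0$, and shrink it through convex discs to a small round disc $H_1$ centred at $1$. The simple intersection property holds vacuously. But \eqref{eq:long} gives $|\partial K_0|\ge4-2r$, which exceeds $L+\epsilon$ for small $r$ and $\epsilon$.

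\smallskip
\noindent{\bf $H_1\cap D$ consists of two bigons.} Let $H_0$ be a smooth convex neighbourhood of $[0,\frac12]$ within distance $r$ of it. Let $H_1\Subset H_0$ be a thin horseshoe whose two horizontal arms end inside $G_1$, and whose bend lies just to the right of $\frac12$. To define $H$, shrink $H_0$ through convex discs almost to the convex hull of $H_1$, and then open a slit between the arms. These curves have length at most $2+O(r)$. The curve $\alpha$ crosses $\partial H_1$ four times, and the simple intersection property holds.

Now enlarge the metric in a tiny disc in each component of $H_1\cap G_1$, so that each of these two discs contains a round hemisphere of radius $10$. This affects neither $L$, nor $\alpha$, nor \eqref{eq:long}. Both hemispheres lie in $K_0$ and neither is ever bisected, so $K_1$ meets both. Since $K_1$ is a connected subset of $H_1$, it passes through the bend. Hence $|\partial K_0|\ge3$ by \eqref{eq:long}, which again exceeds $L+\epsilon$.

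\smallskip
Finally, replace every disc by the closure of its complement in the sphere, and reverse time. This exchanges the roles of $G$ and $H$. It turns the two examples into ones in which $G_0\cup D$ is a sphere and in which $G_0\cap D$ consists of two bigons, respectively. \qed

\end{document}
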